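\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Stable CMC surfaces in convex domains]{Stable constant mean curvature surfaces with free boundary in convex domains are disks or annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nunes proved that an immersed stable constant mean curvature surface with free boundary in a convex domain of $\R^3$ has genus zero and at most two boundary components, provided that the principal curvatures of the boundary of the domain are $3/2$-pinched. We prove this for every convex domain. Both the disk and the annulus occur, so this determines the possible topological types and completes the estimates of Ros--Vergasta and Ros. We also prove a counterpart for embedded hypersurfaces in every dimension.
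\end{abstract}
\maketitle

\section{Introduction}

The partitioning problem in a compact domain $\Omega\subset\R^{n+1}$ asks for a hypersurface of least area that cuts $\Omega$ into two parts of given volumes. Its critical points have constant mean curvature and meet $\partial\Omega$ at a right angle. They are called \textit{CMC hypersurfaces with free boundary}. Such a hypersurface is \textit{stable} if the second derivative of area is nonnegative along every deformation that keeps the volume fixed.

Ros and Vergasta \cite{RV} studied stable hypersurfaces in convex domains. In a ball the classification is now complete: they are totally umbilical, by \cite{RV} and Nunes \cite{Nu} for $n=2$ (see also Barbosa \cite{Ba}), and by Wang and Xia \cite{WX} for all $n$. In a general convex domain no explicit description can be expected, and the basic question is which topological types occur. By combining Hersch's balancing method \cite[Theorem 5]{RV} with an argument based on harmonic $1$-forms \cite[Theorem 9]{Ro08}, one reduces the possibilities in $\R^3$ to five. Throughout the paper $\Sigma$ is connected and has nonempty boundary. When $n=2$, we write $g$ for its genus and $r$ for the number of its boundary components.

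\begin{theorem}[Ros and Vergasta; Ros]\label{known}
Let $\Sigma$ be an immersed orientable compact stable CMC surface with free boundary in a strictly convex domain of $\R^3$. Then either $g=0$ and $r\leqslant 3$, or $g=1$ and $r\leqslant 2$.
\end{theorem}

Nunes \cite{Nu} excluded the pair of pants and the two types of genus one when all principal curvatures of $\partial\Omega$ lie in an interval $[k,3k/2]$, $k>0$. The pinching enters his proof through a lower bound for the Willmore energy of $\Sigma$. For recent results in curved ambient spaces, see \cite{AnCS}. Our main theorem shows that convexity alone is enough, and that it need not be strict.

\begin{theorem}\label{main}
Let $\Omega\subset\R^3$ be a smooth compact convex domain. Every immersed orientable compact stable CMC surface with free boundary in $\Omega$ is a disk or an annulus.
\end{theorem}

Solutions of the partitioning problem in $\R^3$ are smooth up to the boundary \cite{Gr}, and each of their components is stable. Hence we have:

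\begin{corollary}\label{cor}
Every component of an isoperimetric surface in a smooth compact convex domain of $\R^3$ is a disk or an annulus.
\end{corollary}

\begin{remark}\label{sharp}
Theorem \ref{main} is sharp. Equatorial disks in a ball are stable. Next, take a smooth convex domain that coincides with the slab $\{0\leqslant x_3\leqslant \ell\}$ near the cylinder $\mathbb{S}^1\times[0,\ell]$. The index form of this cylinder is $\int(|\nabla\varphi|^2-\varphi^2)$, and its first nonzero Neumann eigenvalue is $\min\{1,\pi^2/\ell^2\}$. So, as is classical, it is a stable annulus when $\ell\leqslant\pi$.
\end{remark}

The method also works in higher dimensions for embedded hypersurfaces. Such a hypersurface $\Sigma$ cuts a convex domain $\Omega$ into two compact connected regions $\Omega_-$ and $\Omega_+$. We label them so that the mean curvature vector of $\Sigma$, if it is not zero, points into $\Omega_-$. Homology and cohomology are taken with real coefficients.

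\begin{theorem}\label{higher}
Let $n\geqslant2$ and let $\Omega\subset\R^{n+1}$ be a smooth compact strictly convex domain. If $\Sigma\subset\Omega$ is a properly embedded compact stable CMC hypersurface with free boundary, then
\begin{itemize}
\item[(i)] $\Omega_+\cap\partial\Omega$ is connected and $H_{n-1}(\Omega_-)=0$;
\item[(ii)] $b_1(\Omega_+)\leqslant n(n-1)/2$.
\end{itemize}
\end{theorem}

For $n=2$, part (i) implies $g=0$, and then part (ii) reads $r\leqslant2$. The theorem applies to all isoperimetric hypersurfaces in strictly convex domains when $n\leqslant6$, since these are smooth and connected. In that case $\Omega_+$ can be taken to be the region of larger volume, by the concavity of the isoperimetric profile; see \cite{Gr,SZ}.

We now describe the proof of Theorem \ref{main}, which uses neither conformal balancing nor the Willmore energy. Let $N$ be the unit normal and let $X$ be a harmonic vector field on $\Sigma$ tangent to $\partial\Sigma$. These fields form a space of dimension $2g+r-1$. The coordinates of $X$ have mean zero, while asking the same of $N\times X$ imposes three linear conditions. This gives the bound $2g+r-1\leqslant3$ of \cite{Ro08}. We replace $N\times X$ by
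$$
N\times(X+a),\qquad a\in\R^3,
$$
and add $\langle N,a\rangle$ to the list of test functions. This brings three new parameters and only one new condition. The main point (Proposition \ref{prop1}) is that the interaction between $X$ and $a$ takes place on $\partial\Sigma$, where it completes a square with respect to the second fundamental form of $\partial\Omega$. Convexity gives the square the right sign, and the bound improves to $2g+r-1\leqslant1$.

For Theorem \ref{higher} we replace harmonic fields on $\Sigma$ by harmonic fields on $\Omega_+$. We impose on them a boundary condition of Wentzell type along $\Sigma$, chosen so that Reilly's formula \cite{Re} controls the term involving the mean curvature.

\begin{remark}
The use of harmonic $1$-forms as test functions goes back to Palmer \cite{Pa} and Ros \cite{Ro06,Ro08}. The coordinates of $N\wedge X$ were used by Savo \cite{Sav}, and in free boundary problems by Ambrozio, Carlotto and Sharp \cite{ACS} and Sargent \cite{Sar}; see \cite{CO} for CMC surfaces. For harmonic $X$ and $a=0$, the formulas of Proposition \ref{prop1} are essentially those of these papers. The functions $\langle N,a\rangle$, and the fact that their index forms add up to a boundary term, are the starting point of \cite[Proposition 2.1]{Nu}. What is new in Proposition \ref{prop1} is the coupling of the two families.
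\end{remark}

\begin{remark}
It has been conjectured that isoperimetric surfaces in convex bodies of $\R^3$ are disks (see \cite{Ro05,Ro08}). We do not prove this. Corollary \ref{cor} leaves the annulus as the only other possibility, and Remark \ref{sharp} shows that stability alone cannot exclude it.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec2}

We fix the notation in any dimension, since it is needed again in Section \ref{sec3}. Let $\Omega\subset\R^{n+1}$ be a smooth compact domain with outward unit normal $\eta$. Put $\Pi(Y,Y')=\langle D_Y\eta,Y'\rangle$ and $H_{\partial\Omega}=\operatorname{tr}\Pi$, where $D$ is the Euclidean derivative. The domain is convex if $\Pi\geqslant0$, and strictly convex if $\Pi>0$.

Let $\Sigma$ be an immersed orientable compact CMC hypersurface with free boundary in $\Omega$. We denote by $x$ its position vector, by $N$ a unit normal, by $A=DN$ the shape operator, and by $H=\operatorname{tr}A$ the mean curvature. We write $A(X,Y)=\langle AX,Y\rangle$, and we let $\nabla$ be the connection of $\Sigma$. Along $\partial\Sigma$ the outward conormal $\nu$ equals $\eta$ and $N$ is tangent to $\partial\Omega$. Set $q=\Pi(N,N)$. Differentiating $\nu=\eta$ and $\langle N,\eta\rangle=0$ along $\partial\Sigma$ gives
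\begin{equation}\label{bdry}
\begin{gathered}
\langle\nabla_Y\nu,Y\rangle=\Pi(Y,Y),\qquad A(\nu,Y)=-\Pi(N,Y),\\
\dv_{\partial\Sigma}\nu=H_{\partial\Omega}-q,
\end{gathered}
\end{equation}
for all $Y$ tangent to $\partial\Sigma$.

The index form of $\Sigma$ is
$$
Q(\varphi,\psi)=\int_\Sigma\big(\langle\nabla\varphi,\nabla\psi\rangle-|A|^2\varphi\psi\big)-\int_{\partial\Sigma}q\,\varphi\psi,
$$
and we abbreviate $Q(\varphi)=Q(\varphi,\varphi)$. Stability means that $Q(\varphi)\geqslant0$ for all $\varphi\in W^{1,2}(\Sigma)$ with $\int_\Sigma\varphi=0$. Let $L=\Delta+|A|^2$. If $\Sigma$ is stable, a function $\varphi$ of mean zero with $Q(\varphi)=0$ minimizes $Q$ among functions of mean zero. It is therefore smooth and satisfies
\begin{equation}\label{EL}
L\varphi=\text{constant}\ \text{ in }\Sigma,\qquad \partial_\nu\varphi=q\varphi\ \text{ on }\partial\Sigma.
\end{equation}

For a map $V$ from $\Sigma$ to a Euclidean space, $Q(V)$ denotes the sum of the values of $Q$ on the coordinates of $V$ in an orthonormal basis. On a stable hypersurface, $Q(V)\geqslant0$ whenever $\int_\Sigma V=0$. We give $\Lambda^2\R^{n+1}$ the inner product
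$$
\langle u\wedge v,u'\wedge v'\rangle=\langle u,u'\rangle\langle v,v'\rangle-\langle u,v'\rangle\langle v,u'\rangle,
$$
and for $n=2$ we identify $u\wedge v$ with $u\times v$. For $a\in\R^{n+1}$ let $N_a=\langle N,a\rangle$ and $a^\top=a-N_aN$. Recall that $LN_a=0$. A vector field is called \textit{closed} if its dual $1$-form is closed. For a vector field $X$ on $\Sigma$ we set
$$
\cB(X)=\int_\Sigma\big((\dv X)^2-H\,A(X,X)\big).
$$

The following identities do not require stability or convexity.

\begin{proposition}\label{prop1}
Let $X$ be a smooth closed vector field on $\Sigma$.
\begin{itemize}
\item[(a)] If $X$ is a multiple of $\nu$ along $\partial\Sigma$, then
$$
Q(N\wedge X)=\cB(X)-\int_{\partial\Sigma}H_{\partial\Omega}|X|^2 .
$$
\item[(b)] If $X$ is tangent to $\partial\Sigma$, then for every $a\in\R^{n+1}$
$$
Q\big(N\wedge(X+a)\big)+Q(N_a)=\cB(X)-\int_{\partial\Sigma}P(X,a),
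$$
where
$$
P(X,a)=\Pi(X-N_aN,\,X-N_aN)+q\,|X+a^\top|^2 .
$$
\end{itemize}
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_n$ be a local orthonormal frame of $\Sigma$. We have
$$
D_{e_i}(N\wedge X)=Ae_i\wedge X+N\wedge\nabla_{e_i}X,
$$
and the two summands are orthogonal. Hence
$$
\sum_i|D_{e_i}(N\wedge X)|^2=|A|^2|X|^2-|AX|^2+|\nabla X|^2 .
$$
Since $|N\wedge X|=|X|$, it follows that
$$
Q(N\wedge X)=\int_\Sigma\big(|\nabla X|^2-|AX|^2\big)-\int_{\partial\Sigma}q|X|^2 .
$$
Because $X$ is closed, $\nabla X$ is symmetric. So the Bochner formula and the Gauss equation give
$$
\dv\big(\nabla_XX-(\dv X)X\big)=|\nabla X|^2-(\dv X)^2+H\,A(X,X)-|AX|^2 .
$$
Therefore
\begin{equation}\label{boch}
Q(N\wedge X)=\cB(X)+\int_{\partial\Sigma}\Big(\big\langle\nabla_XX-(\dv X)X,\nu\big\rangle-q|X|^2\Big).
\end{equation}
If $X=h\nu$ along $\partial\Sigma$, then by \eqref{bdry} the inner product in \eqref{boch} equals
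$$
-h\dv_{\partial\Sigma}(h\nu)=-(H_{\partial\Omega}-q)h^2 .
$$
This proves (a).

If $X$ is tangent to $\partial\Sigma$, the same inner product equals $-\Pi(X,X)$, so
\begin{equation}\label{t1}
Q(N\wedge X)=\cB(X)-\int_{\partial\Sigma}\big(\Pi(X,X)+q|X|^2\big).
\end{equation}
For every vector $v$ we have $|v\wedge a|^2+\langle v,a\rangle^2=|v|^2|a|^2$. Applying this to $v=N$ and to $v=Ae_i$, we get
\begin{equation}\label{t2}
Q(N\wedge a)+Q(N_a)=-|a|^2\int_{\partial\Sigma}q .
\end{equation}
The coordinates of $N\wedge a$ are annihilated by $L$. Thus Green's formula and \eqref{bdry} yield
\begin{equation}\label{t3}
\begin{aligned}
Q(N\wedge a,N\wedge X)&=\int_{\partial\Sigma}\big\langle A\nu\wedge a-q\,N\wedge a,\ N\wedge X\big\rangle\\
&=\int_{\partial\Sigma}\big(-N_a\,A(\nu,X)-q\langle X,a\rangle\big)\\
&=\int_{\partial\Sigma}\big(N_a\,\Pi(N,X)-q\langle X,a\rangle\big).
\end{aligned}
\end{equation}
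Add \eqref{t1}, \eqref{t2} and twice \eqref{t3}. Since $|a|^2=N_a^2+|a^\top|^2$, the resulting boundary integrand is minus
$$
\Big(\Pi(X,X)-2N_a\Pi(N,X)+N_a^2\,\Pi(N,N)\Big)+q\Big(|X|^2+2\langle X,a^\top\rangle+|a^\top|^2\Big),
$$
and this expression is $P(X,a)$.
\end{proof}

For the rest of this section, $n=2$, the domain $\Omega$ is convex and $\Sigma$ is stable. Let $T$ be a unit tangent field of $\partial\Sigma$ and $K$ the Gauss curvature of $\Sigma$. By \eqref{bdry}, the geodesic curvature of $\partial\Sigma$ is $k_g=\Pi(T,T)\geqslant0$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cT$ be the space of closed and divergence free vector fields on $\Sigma$ that are tangent to $\partial\Sigma$. By Hodge theory \cite{Sch},
$$
\dim\cT=2g+r-1=1-\chi(\Sigma).
$$
We assume that $\dim\cT\geqslant2$, that is $\chi(\Sigma)<0$, and derive a contradiction.

\medskip
\noindent\textit{Step 1: the main identity.}
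Let $X\in\cT$. For every $c\in\R^3$,
$$
\int_\Sigma\langle X,c\rangle=\int_\Sigma\dv\big(\langle x,c\rangle X\big)=0 .
$$
So $\int_\Sigma X=0$, and therefore $Q(X)\geqslant0$. The field $JX=N\times X$ is also closed and divergence free, and it is a multiple of $\nu$ along $\partial\Sigma$. Since $N\times JX=-X$, Proposition \ref{prop1}(a) gives
\begin{equation}\label{QX}
Q(X)=-H\int_\Sigma A(JX,JX)-\int_{\partial\Sigma}H_{\partial\Omega}|X|^2 .
\end{equation}
Add this to Proposition \ref{prop1}(b) and use $A(X,X)+A(JX,JX)=H|X|^2$. We obtain, for all $X\in\cT$ and $a\in\R^3$,
\begin{multline}\label{key}
Q\big(N\times(X+a)\big)+Q(N_a)+Q(X)\\
=-H^2\int_\Sigma|X|^2-\int_{\partial\Sigma}\big(P(X,a)+H_{\partial\Omega}|X|^2\big).
\end{multline}
By convexity, $P(X,a)\geqslant0$ and $H_{\partial\Omega}\geqslant0$.

\medskip
\noindent\textit{Step 2: the case $H=0$.}
Let $X\in\cT$, and write $X=hT$ on $\partial\Sigma$. By \eqref{QX} we have $Q(X)\leqslant0$, so $Q$ vanishes on each coordinate of $X$. By \eqref{EL}, $D_\nu X=qX$ on $\partial\Sigma$, and hence $\langle\nabla_\nu X,\nu\rangle=0$. Since $\dv X=0$, it follows that
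$$
T(h)=\langle\nabla_TX,T\rangle=0 .
$$
So $h$ is constant on each component of $\partial\Sigma$. As $\dim\cT\geqslant2$, some nonzero $X\in\cT$ vanishes along a whole component of $\partial\Sigma$. This is impossible, because $X$ is dual to the real part of a holomorphic $1$-form. From now on $H\neq0$.

\medskip
\noindent\textit{Step 3: counting parameters.}
The space $\cT\times\R^3$ has dimension at least five. So it contains a pair $(X,a)\neq(0,0)$ that satisfies the four linear equations
\begin{equation}\label{means}
\int_\Sigma N\times(X+a)=0,\qquad\int_\Sigma N_a=0 .
\end{equation}
For this pair the left-hand side of \eqref{key} is nonnegative, so both integrals on the right vanish. Thus $X=0$, and then $a\neq0$. Since $P(0,a)=q|a|^2$, we get $q=0$ on $\partial\Sigma$. \textit{If $\Omega$ is strictly convex, this is a contradiction and the proof is complete.}

In general we have learned that $q\equiv0$. Moreover $\int_\Sigma N=0$, because by \eqref{means} this vector is both parallel and orthogonal to $a$. So the coordinates of $N$ have mean zero, and
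$$
Q(N)=-\int_{\partial\Sigma}q=0 .
$$
Hence $Q(N_c)=0$ for all $c\in\R^3$, and \eqref{EL} gives $D_\nu N=0$. That is,
\begin{equation}\label{deg}
A\nu=0\quad\text{and}\quad AT=HT\qquad\text{on }\partial\Sigma.
\end{equation}
It follows that $N-Hx$ is constant on each component $\Gamma_i$ of $\partial\Sigma$. We write
\begin{equation}\label{centers}
N=H(x-c_i)\quad\text{on }\Gamma_i,\qquad c_i\in\R^3.
\end{equation}

We also note that $\dim\cT\leqslant3$. Otherwise some nonzero $X\in\cT$ would satisfy \eqref{means} with $a=0$, contradicting \eqref{key}. Therefore either $g=0$, or $g=1$ and $r\leqslant2$. We exclude these two cases in turn.

\medskip
\noindent\textit{Step 4: the case $g=0$.}
By the Gauss--Bonnet theorem,
\begin{equation}\label{GB}
\int_\Sigma K=2\pi\chi(\Sigma)-\int_{\partial\Sigma}k_g<0 .
\end{equation}
Suppose that $K(p)=0$ at an interior point $p$. Choose a unit vector $v\in T_p\Sigma$ with $Av=0$, and let $f=N_v$. Then $f(p)=0$ and $\nabla f(p)=Av=0$. The function $f$ is not identically zero: otherwise $v$ would be everywhere tangent to $\Sigma$ with $Av=\nabla f=0$, and $K$ would vanish identically, contrary to \eqref{GB}.

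Since $Lf=0$, the zero set of $f$ divides a neighborhood of $p$ into at least four sectors, on which the signs of $f$ alternate \cite{Ch}. If both $\{f>0\}$ and $\{f<0\}$ were connected, we could find two closed curves in $\Sigma$ that meet only at $p$ and cross there. This cannot happen in genus zero. So $f$ has at least three nodal domains $U_1,U_2,U_3$.

By \eqref{deg} and $q=0$, we have $Q(f,\psi)=0$ for all $\psi\in W^{1,2}(\Sigma)$. Taking $\psi=f\mathbf 1_{U_j}$, we see that $Q$ vanishes on the span of $f\mathbf 1_{U_1}$ and $f\mathbf 1_{U_2}$. This span contains a function $\varphi\neq0$ of mean zero. By \eqref{EL}, $L\varphi$ is constant. Since $\varphi=0$ on $U_3$, the constant is zero, and unique continuation gives $\varphi\equiv0$, a contradiction.

So $K$ has no zero in the interior of $\Sigma$, and by \eqref{GB} it is negative there. Together with \eqref{deg} and $H\neq0$, this shows that $\Sigma$ has no umbilic points. The principal directions then define a line field on $\Sigma$ without singularities that is tangent to $\partial\Sigma$. Hence $\chi(\Sigma)=0$, a contradiction.

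\medskip
\noindent\textit{Step 5: the case $r\leqslant2$.}
Choose the origin and a unit vector $e$ so that the points $c_i$, of which there are at most two, lie on the line $\R e$. The function $u=\langle e\times x,N\rangle$ satisfies $Lu=0$, since $e\times x$ is a Killing field of $\R^3$. By \eqref{centers} and \eqref{deg},
$$
u=0\quad\text{and}\quad\partial_\nu u=\langle e\times\nu,N\rangle=\pm\langle e,T\rangle\qquad\text{on }\partial\Sigma .
$$
Thus $Q(u)=0$. Also $Q(u,1)=\int_{\partial\Sigma}\partial_\nu u=0$, because each $\Gamma_i$ is a closed curve. If $\bar u$ is the average of $u$, then
$$
0\leqslant Q(u-\bar u)=-\bar u^2\int_\Sigma|A|^2 ,
$$
so $\bar u=0$. Now \eqref{EL} gives $\partial_\nu u=0$, that is, $\langle e,T\rangle=0$ on $\partial\Sigma$. Since the Cauchy data of $u$ vanish, $u\equiv0$ by unique continuation.

Therefore $e\times x$ is tangent to $\Sigma$. It is also tangent to $\partial\Sigma$, because
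$$
\langle e\times x,\nu\rangle=H^{-1}\langle e\times N,\nu\rangle=\pm H^{-1}\langle e,T\rangle=0
$$
there. So $\Sigma$ carries a nonzero Killing field tangent to its boundary. The zeros of such a field are isolated interior points of index $+1$. By the Poincar\'e--Hopf theorem $\chi(\Sigma)\geqslant0$, which is the final contradiction.
\end{proof}

\section{Proof of Theorem \ref{higher}}\label{sec3}

Let $\Omega$ and $\Sigma$ be as in Theorem \ref{higher}. Let $N$ point into $\Omega_+$, so that $H\geqslant0$. Put $S=\Omega_+\cap\partial\Omega$, so that $\partial\Omega_+=\Sigma\cup S$. We identify vector fields with $1$-forms by means of the metric.

When $n>2$ the rotation $J$ is not available, and we need another way to give $\cB(X)$ a sign. We treat the two groups $H^1(\Omega_+)$ and $H^1(\Omega_+,S)$ together, and refer to them as the \textit{absolute} and the \textit{relative} case.

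\begin{proposition}\label{prop2}
In each of the two cases there is a linear map that assigns to every cohomology class $\gamma$ a vector field $X$ of class $W^{1,2}$ on $\Sigma$, with the following properties.
\begin{itemize}
\item[(a)] $X$ is a limit in $W^{1,2}$ of smooth closed fields that, along $\partial\Sigma$, are tangent to $\partial\Sigma$ in the absolute case and multiples of $\nu$ in the relative case.
\item[(b)] In the relative case, $\int_\Sigma N\wedge X=0$.
\item[(c)] $\cB(X)\leqslant0$. If $\cB(X)=0$ and $X=0$ on $\partial\Sigma$, then $\gamma=0$.
\end{itemize}
\end{proposition}

\begin{proof}
\textit{Step 1: two formulas.}
Let $Z$ be a smooth closed vector field on $\Omega_+$. Assume that along $S$ it is tangent to $S$ in the absolute case, and a multiple of $\eta$ in the relative case. Write $Z=X+zN$ along $\Sigma$, with $X$ tangent to $\Sigma$. Then $X$ is closed and satisfies the boundary condition in (a). In both cases $z\langle X,\nu\rangle=0$ on $\partial\Sigma$.

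As in Reilly's formula, we integrate over $\Omega_+$ the identity
$$
\dv\big(D_ZZ-(\dv Z)Z\big)=|DZ|^2-(\dv Z)^2 .
$$
On $S$, the boundary integrand is $-\beta(Z)$, where $\beta(Z)=\Pi(Z,Z)$ in the absolute case and $\beta(Z)=H_{\partial\Omega}|Z|^2$ in the relative case. On $\Sigma$, the outward normal of $\Omega_+$ is $-N$, and the boundary integrand is
$$
-\langle D_XZ,N\rangle+z\big(\dv Z-\langle D_NZ,N\rangle\big)=-X(z)+A(X,X)+z(\dv X+Hz).
$$
Since $z\langle X,\nu\rangle=0$ on $\partial\Sigma$, we have $-\int_\Sigma X(z)=\int_\Sigma z\dv X$. So
$$
\int_{\Omega_+}\big(|DZ|^2-(\dv Z)^2\big)=\int_\Sigma\big(A(X,X)+2z\dv X+Hz^2\big)-\int_S\beta(Z).
$$
Multiplying by $H$ and rearranging, we get
\begin{equation}\label{reilly}
\cB(X)=\int_\Sigma(\dv X+Hz)^2-H\int_{\Omega_+}\big(|DZ|^2-(\dv Z)^2\big)-H\int_S\beta(Z).
\end{equation}
Since $Z$ is closed, the divergence theorem also gives $\int_S\eta\wedge Z-\int_\Sigma N\wedge Z=0$. Hence
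\begin{equation}\label{mean0}
\int_\Sigma N\wedge X=0\qquad\text{in the relative case.}
\end{equation}

\medskip
\noindent\textit{Step 2: the case $H>0$.}
By \eqref{reilly}, we want $\dv Z=0$ in $\Omega_+$ and $\dv X+Hz=0$ on $\Sigma$. To avoid the corner along $\partial\Sigma$, we solve this problem on the double of $\Omega_+$.

Since $\Sigma$ meets $\partial\Omega$ orthogonally, there is a smooth vector field on $\Omega$ that equals $-\eta$ on $\partial\Omega$ and is tangent to $\Sigma$. Its flow defines collar coordinates $(s,y)\in[0,\varepsilon)\times S$ on $\Omega_+$, in which $\Sigma$ is $[0,\varepsilon)\times\partial\Sigma$. Glue two copies of $\Omega_+$ along $S$ using these coordinates. The result is a smooth compact connected manifold $M$ whose boundary is the double of $\Sigma$. The mixed coefficients $\langle\partial_s,\partial_{y_j}\rangle$ vanish at $s=0$. So the Euclidean metric extends to a Lipschitz metric on $M$, for which the reflection across $S$ is an isometry.

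Represent $\gamma$ by a smooth closed $1$-form $\alpha$ on $\Omega_+$ that depends linearly on $\gamma$. In the absolute case, choose $\alpha$ to be the pullback of a form on $S$ in a collar of $S$, and extend it to $M$ as an even form. In the relative case, choose $\alpha$ to vanish near $S$, and extend it as an odd form. Let $v$ minimize
$$
\int_{\partial M}\big|(\alpha+dv)|_{T\partial M}\big|^2+H\int_M|\alpha+dv|^2
$$
among the functions $v\in W^{1,2}(M)$ that have mean zero and trace in $W^{1,2}(\partial M)$. Since $H>0$, the minimizer exists and is unique by the Poincar\'e inequality. It therefore depends linearly on $\alpha$ and has the same parity as $\alpha$. With $Z=\alpha+dv$ and $X=Z|_{T\partial M}$, we have
\begin{equation}\label{weak}
\int_{\partial M}\langle X,d\psi\rangle+H\int_M\langle Z,d\psi\rangle=0
\end{equation}
for all $\psi\in W^{1,2}(M)$ with trace in $W^{1,2}(\partial M)$.

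In local coordinates, both terms of \eqref{weak} are elliptic forms with Lipschitz coefficients. Thus $v$ is locally $W^{2,2}$ in the interior of $M$ \cite[Theorem 8.8]{GT}. In a chart that flattens $\partial M$, apply the same difference quotient argument in the directions tangent to $\partial M$. It shows that the tangential derivatives of $dv$ are in $L^2(M)$, and that $v|_{\partial M}\in W^{2,2}(\partial M)$. The remaining second derivative is in $L^2(M)$ because of the interior equation. So $v\in W^{2,2}(M)$, and integrating \eqref{weak} by parts gives
\begin{equation}\label{wentzell}
\dv Z=0\ \text{ in }\Omega_+,\qquad \dv X+Hz=0\ \text{ on }\Sigma .
\end{equation}

The function $v$ is the sum of a collar extension of $v|_{\partial M}$ and a function in $W^{2,2}(M)$ with zero trace. Approximating the two summands separately, we find smooth functions $v_k$ that converge to $v$ both in $W^{2,2}(M)$ and in $W^{2,2}(\partial M)$. After symmetrizing, we may assume that they have the parity of $v$. By parity, the restrictions of $\alpha+dv_k$ to $\Omega_+$ satisfy the hypotheses of Step 1. This proves (a), and (b) follows from \eqref{mean0}.

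Formula \eqref{reilly} also passes to the limit, and by \eqref{wentzell} it becomes
$$
\cB(X)=-H\int_{\Omega_+}|DZ|^2-H\int_S\beta(Z)\leqslant0 .
$$
If $\cB(X)=0$, then $Z$ is constant in $\Omega_+$, and it vanishes on $S$ by strict convexity. So $\alpha=-dv$, with $v=0$ on $S$ in the relative case. Hence $\gamma=0$, which proves (c).

\medskip
\noindent\textit{Step 3: the case $H=0$.}
Since $\Omega$ is a ball of dimension at least three, $H^1(\Omega)=H^1(\Omega,\partial\Omega)=0$. By the Mayer--Vietoris sequences, the restriction maps
$$
H^1(\Omega_+)\to H^1(\Sigma),\qquad H^1(\Omega_+,S)\to H^1(\Sigma,\partial\Sigma)
$$
are injective. Let $X$ be the harmonic representative of the restriction of $\gamma$, with absolute or relative boundary conditions \cite{Sch}. Then (a) holds and $\cB(X)=0$.

In the relative case, $X=\alpha|_{T\Sigma}+dv$, with $\alpha$ as in Step 2 and $v$ a smooth function vanishing on $\partial\Sigma$. Extend $v$ smoothly to $\Omega_+$ so that it vanishes on $S$. Then (b) follows from \eqref{mean0} applied to $Z=\alpha+dv$.

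Finally, suppose that $X=0$ on $\partial\Sigma$. Near a boundary point, $X$ is the gradient of a harmonic function with vanishing Cauchy data. By unique continuation $X\equiv0$, and so $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
By Proposition \ref{prop2}(a) and the trace theorem, the identities of Proposition \ref{prop1} hold for the fields $X$ just constructed.

Let $\gamma\in H^1(\Omega_+,S)$. By Proposition \ref{prop2}(b), stability and Proposition \ref{prop1}(a),
$$
0\leqslant Q(N\wedge X)=\cB(X)-\int_{\partial\Sigma}H_{\partial\Omega}|X|^2 .
$$
Since $\cB(X)\leqslant0$ and $H_{\partial\Omega}>0$, we get $\cB(X)=0$ and $X=0$ on $\partial\Sigma$. So $\gamma=0$, and we conclude that $H^1(\Omega_+,S)=0$. As $\Omega_+$ is connected, the exact sequence
$$
H^0(\Omega_+)\to H^0(S)\to H^1(\Omega_+,S)
$$
shows that $S$ is connected. Lefschetz duality, excision and the contractibility of $\Omega$ give
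$$
H^1(\Omega_+,S)\cong H_n(\Omega_+,\Sigma)\cong H_n(\Omega,\Omega_-)\cong H_{n-1}(\Omega_-).
$$
This proves (i).

For (ii), consider the linear map from $H^1(\Omega_+)\times\R^{n+1}$ to $\Lambda^2\R^{n+1}\times\R$ given by
$$
(\gamma,a)\longmapsto\Big(\int_\Sigma N\wedge(X+a),\ \int_\Sigma N_a\Big).
$$
If $(\gamma,a)$ is in its kernel, then stability and Proposition \ref{prop1}(b) give
$$
0\leqslant\cB(X)-\int_{\partial\Sigma}P(X,a).
$$
Hence $\cB(X)=0$ and $P(X,a)=0$. By strict convexity, $X-N_aN=0$ and $X+a^\top=0$ on $\partial\Sigma$. As $X$ is orthogonal to $N$, this means that $X=0$ on $\partial\Sigma$ and $a=0$. By Proposition \ref{prop2}(c), $\gamma=0$. So the map is injective, and
$$
b_1(\Omega_+)+n+1\leqslant\frac{n(n+1)}2+1 ,
$$
which is (ii).
\end{proof}

\end{document}
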